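\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\K}{\mathcal{K}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vo}{\mathbf{v}_0}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title{Bakry--\'Emery curvature matrices of connection graphs\\ via least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu and Liu proved that the Bakry--\'Emery curvature at a vertex of a connection graph is the smallest eigenvalue of a curvature matrix, which they define by two successive Schur complements. The hard part of their proof is to justify the second complement, and they do so by computing the matrices involved block by block. We give a short, self-contained proof that needs no matrix entries. A Bochner identity writes $\Gamma_2^\sigma$ as a sum of squares plus a function of the gradient. Each Schur complement then solves a least squares problem, and the curvature matrix records the minimum of $2\Gamma_2^\sigma$ over functions with a prescribed gradient. The eigenvalue formula, the unitary equivalence of the curvature matrices and their interpretation as a tensor follow from this description. It also shows that the curvature tensor never depends on the auxiliary map in its definition.
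\end{abstract}

\section{Introduction}
In this paper, we give a short proof of the eigenvalue formula of Hu and Liu \cite{HL} for the Bakry--\'Emery curvature of connection graphs.

The calculus of Bakry and \'Emery \cite{BE85} expresses a lower Ricci curvature bound as an inequality between two quadratic forms $\Gamma_2$ and $\Gamma$ built from the Laplacian. It was carried over to graphs in \cite{Elworthy,LY10,Sch99}. Cushing, Kamtue, Liu and Peyerimhoff \cite[Theorem 1.2]{CKLP22} and Siconolfi \cite{Siconolfi} showed that the best constant in this inequality at a vertex is the smallest eigenvalue of a matrix indexed by its neighbors.

A connection graph carries an orthogonal or unitary matrix on each oriented edge. Its Laplacian, due to Singer and Wu \cite{SW12}, acts on vector valued functions. Liu, M\"unch and Peyerimhoff \cite{LMP} defined the corresponding forms $\Gamma^\sigma$, $\Gamma_2^\sigma$ and the curvature $\K_{G,\sigma,x}(N)$. The main theorem of Hu and Liu \cite[Theorem 3.2]{HL} states that
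\[
\K_{G,\sigma,x}(N)=\lambda_{\min}\bigl(A_N(G,\sigma,x,B)\bigr)
\]
for every $N\in(0,\infty]$ and every matrix $B$ that brings $\Gamma^\sigma$ into normal form at $x$. They also show that the curvature matrices $A_N(G,\sigma,x,B)$ for different $B$ are unitarily equivalent and represent a curvature tensor.

On an ordinary graph one may subtract a constant and assume that $f(x)=0$. On a connection graph this normalization is not available, and $f(x)$ has to be eliminated by a Schur complement with respect to a possibly singular block $a$. Hu and Liu use a positivity criterion of Albert \cite{Albert}, which requires that $a\succeq0$ and that the adjacent block has its range inside that of $a$. To verify this \cite[Proposition A.1]{HL}, they compute all blocks of $\Gamma_2^\sigma$ and of its first Schur complement, and regroup the resulting expressions according to the $3$-cycles and $4$-cycles through $x$. Both proofs of the eigenvalue formula in \cite{HL} rest on this calculation, and we know of no other proof in the literature.

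We replace it by one observation. The form $\Gamma_2^\sigma$ is a sum of squares plus a function of the gradient at $x$, and \emph{a Schur complement in variables that do not affect the gradient preserves this shape}. For a form of this shape, taking the Schur complement amounts to an orthogonal projection, whether or not the block is singular. So there is no condition left to verify, and Albert's criterion is not needed. We find that the curvature matrix records the minimum of $2\Gamma_2^\sigma$ over all functions with a given gradient (see Theorem \ref{thm:main}). This minimum does not involve $B$, which explains the unitary equivalence (see Proposition \ref{prop:unitary}). It also identifies the curvature tensor and shows that it is free of choices (see Theorem \ref{thm:tensor}). That was previously established for locally balanced connections and for $U(1)$-connections \cite[Propositions 4.7 and 4.8]{HL}.

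The ingredients have well-known sources. Our Bochner identity is that of Lin and Yau \cite{LY10} (see also \cite{CLY14,PR}), with the connection inserted. The link between Schur complements and partial minimization is classical; see \cite{AT75} and \cite[Appendix A.5.5]{BV}. Sturm \cite{Sturm} defined the Ricci tensor of a diffusion operator as the infimum of $\Gamma_2$ over functions with a given gradient, and Theorem \ref{thm:tensor} says that the tensor of Hu and Liu is its analogue. The definitions of the curvature matrices and tensors below are those of \cite{HL}. We do not revisit the applications given there, such as those to Cartesian products.

The paper is organized as follows.\\
$\bullet$ Section \ref{section:pre}: Notation, the Bochner identity and a least squares lemma.\\
$\bullet$ Section \ref{section:matrix}: The eigenvalue formula and unitary equivalence.\\
$\bullet$ Section \ref{section:tensor}: The curvature tensor as a minimum.

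\section{Preliminaries}\label{section:pre}
In this section, we fix notation and prove the two facts on which the argument rests.

Let $\KK=\mathbb R$ or $\mathbb C$. We write $\langle u,v\rangle=u^\top\overline v$ for column vectors and $M^*=\overline M^\top$ for matrices. The Euclidean norm of a row or a column is denoted by $|\cdot|$. In accordance with \cite{HL}, the quadratic form of a Hermitian matrix $M$ is
\[
M[u]:=u^\top M\overline u .
\]
It determines $M$. We write $M[s,t]$ when $u$ is the column with parts $s$ and $t$. Note that $|u^\top Z|^2=(ZZ^*)[u]$ for any matrix $Z$.

\subsection{Connection graphs}
Let $G=(V,w,\mu)$ be a locally finite weighted graph, with edge weights $w_{xy}=w_{yx}\ge0$, $w_{xx}=0$, and vertex measure $\mu_x>0$. We write $x\sim y$ if $w_{xy}>0$, and put
\[
p_{xy}:=\frac{w_{xy}}{\mu_x},\qquad D_x:=\sum_{y\sim x}p_{xy}.
\]
The ball and the sphere of combinatorial radius $r$ about $x$ are $B_r(x)$ and $S_r(x)$. A \emph{connection} $\sigma$ assigns to each ordered pair $x\sim y$ a matrix $\sigma_{xy}=\sigma_{yx}^{-1}$, lying in $O(d)$ if $\KK=\mathbb R$ and in $U(d)$ if $\KK=\mathbb C$. For $f:V\to\KK^d$, set
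\[
\nabla_{xy}f:=\sigma_{xy}f(y)-f(x),\qquad \Delta^\sigma f(x):=\sum_{y\sim x}p_{xy}\nabla_{xy}f .
\]
On scalar functions we use the graph Laplacian $\Delta h(x)=\sum_{y\sim x}p_{xy}(h(y)-h(x))$.

Throughout, $x$ is a vertex with neighbors $y_1,\dots,y_m$, where $m\ge1$. The \emph{gradient} of $f$ at $x$ is $\nabla f:=(\nabla_{xy}f)_{y\sim x}$. It lies in the \emph{tangent space} $T_x:=(\KK^d)^{S_1(x)}$, which has dimension $md$ and carries the inner product
\[
g_x(v,v'):=\sum_{y\sim x}p_{xy}\langle v_y,v'_y\rangle .
\]

\subsection{Bakry--\'Emery curvature}
For $f,h:V\to\KK^d$, define
\begin{align*}
2\Gamma^\sigma(f,h)&:=\Delta\langle f,h\rangle-\langle f,\Delta^\sigma h\rangle-\langle\Delta^\sigma f,h\rangle,\\
2\Gamma_2^\sigma(f,h)&:=\Delta\Gamma^\sigma(f,h)-\Gamma^\sigma(f,\Delta^\sigma h)-\Gamma^\sigma(\Delta^\sigma f,h).
\end{align*}
We drop the second argument when $h=f$. Since $\sigma_{xy}$ preserves inner products, we have $\langle f(y),h(y)\rangle=\langle f(x)+\nabla_{xy}f,\,h(x)+\nabla_{xy}h\rangle$. Hence, at every vertex $x$,
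\begin{equation}\label{eq:Gamma}
2\Gamma^\sigma(f,h)(x)=\sum_{y\sim x}p_{xy}\langle\nabla_{xy}f,\nabla_{xy}h\rangle=g_x(\nabla f,\nabla h).
\end{equation}

\begin{definition}[Bakry--\'Emery curvature \cite{LMP}]
Let $N\in(0,\infty]$, with $1/\infty=0$. The curvature $\K_{G,\sigma,x}(N)$ is the supremum of all $K\in\mathbb R$ such that
\begin{equation}\label{eq:CD}
\Gamma_2^\sigma(f)(x)-\frac1N|\Delta^\sigma f(x)|^2\ge K\,\Gamma^\sigma(f)(x)\qquad\text{for all } f:V\to\KK^d .
\end{equation}
\end{definition}

The following identity is the only calculation with $\Gamma_2^\sigma$ that our proofs require.

\begin{proposition}[Bochner identity]\label{prop:Bochner}
For $f:V\to\KK^d$, let $Hf$ be the vector whose components, indexed by all walks $x\sim y\sim z$ (including those with $z=x$), are
\[
(Hf)_{yz}:=\sqrt{\tfrac12p_{xy}p_{yz}}\,\bigl(\sigma_{xy}\sigma_{yz}f(z)-2\sigma_{xy}f(y)+f(x)\bigr).
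\]
Then
\begin{equation}\label{eq:Bochner}
2\Gamma_2^\sigma(f)(x)=|Hf|^2+c(\nabla f),
\end{equation}
where $c$ is the Hermitian quadratic form on $T_x$ given by
\[
c(v):=\Bigl|\sum_{y\sim x}p_{xy}v_y\Bigr|^2-\frac12\sum_{y\sim x}p_{xy}(D_x+D_y)|v_y|^2 .
\]
\end{proposition}

\begin{proof}
Put $v_y=\nabla_{xy}f$ and $u_{yz}=\sigma_{xy}\nabla_{yz}f$. Then $2\Gamma^\sigma(f)(y)=\sum_zp_{yz}|u_{yz}|^2$ and $\nabla_{xy}\Delta^\sigma f=\sum_zp_{yz}u_{yz}-\Delta^\sigma f(x)$. By \eqref{eq:Gamma},
\begin{align*}
\Delta\Gamma^\sigma(f)(x)&=\frac12\sum_{y,z}p_{xy}p_{yz}|u_{yz}|^2-\frac{D_x}2\sum_yp_{xy}|v_y|^2,\\
2\operatorname{Re}\Gamma^\sigma(\Delta^\sigma f,f)(x)&=\sum_{y,z}p_{xy}p_{yz}\operatorname{Re}\langle u_{yz},v_y\rangle-\Bigl|\sum_yp_{xy}v_y\Bigr|^2 .
\end{align*}
The first line minus the second is $2\Gamma_2^\sigma(f)(x)$. Now use
\[
\tfrac12|u_{yz}|^2-\operatorname{Re}\langle u_{yz},v_y\rangle=\tfrac12|u_{yz}-v_y|^2-\tfrac12|v_y|^2
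\]
and $u_{yz}-v_y=\sigma_{xy}\sigma_{yz}f(z)-2\sigma_{xy}f(y)+f(x)$.
\end{proof}

Let $\vec f\in\KK^{(m+1)d}$ be the column of the values $f(x),f(y_1),\dots,f(y_m)$, and let $f_2$ be the column of the values of $f$ on $S_2(x)$. The Hermitian matrices $\Gamma^\sigma(x)$, $\Gamma_2^\sigma(x)$ and the $(m+1)d\times d$ matrix $\Delta^\sigma(x)$ are defined by
\[
\Gamma^\sigma(f)(x)=\Gamma^\sigma(x)[\vec f\,],\qquad
\Gamma_2^\sigma(f)(x)=\Gamma_2^\sigma(x)[\vec f,f_2],\qquad
\Delta^\sigma f(x)^\top=\vec f^{\,\top}\Delta^\sigma(x).
\]
If $\vec f=0$, then \eqref{eq:Bochner} gives $4\Gamma_2^\sigma(f)(x)=\sum_{y,z}p_{xy}p_{yz}|f(z)|^2$. So the block $\Gamma_2^\sigma(x)_{S_2,S_2}$ is diagonal, with positive diagonal entries.

\subsection{Schur complement}
Let $M^\dagger$ denote the Moore--Penrose pseudoinverse of $M$. Recall that $MM^\dagger$ is the orthogonal projection onto the column space of $M$. For a Hermitian block matrix $S=\left(\begin{smallmatrix}S_{11}&S_{12}\\S_{21}&S_{22}\end{smallmatrix}\right)$, the \emph{Schur complement} of $S_{11}$ is
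\[
S/S_{11}:=S_{22}-S_{21}S_{11}^\dagger S_{12}.
\]
The complement of $S_{22}$ is defined by exchanging the indices, and the next lemma applies to it in the same way.

\begin{lemma}[Least squares]\label{lemma:LS}
Suppose that
\[
S[s,t]=|s^\top X+t^\top Y|^2+C[t]\qquad\text{for all }s,t,
\]
where $X,Y$ are arbitrary matrices and $C$ is Hermitian, possibly indefinite. Then there is a matrix $Z$ such that
\[
\min_sS[s,t]=(S/S_{11})[t]=|t^\top Z|^2+C[t]\qquad\text{for all }t.
\]
The minimum is attained exactly at the solutions $s$ of the normal equation $S_{11}\overline s+S_{12}\overline t=0$.
\end{lemma}

\begin{proof}
We have $S_{11}=XX^*$, $S_{12}=XY^*$ and $S_{22}=YY^*+C$. Therefore
\[
S/S_{11}=Y(I-P)Y^*+C,\qquad\text{where }P:=X^*(XX^*)^\dagger X .
\]
Since $X$ and $XX^*$ have the same column space, $XP=X$. Also $rP=0$ for every row vector $r$ with $rX^*=0$. Thus $r\mapsto rP$ is the orthogonal projection onto the row space of $X$. With $Z:=Y(I-P)$, we obtain $S/S_{11}=ZZ^*+C$, and $|t^\top Z|$ is the distance from $t^\top Y$ to that row space. This distance is $\min_s|s^\top X+t^\top Y|$. It is attained exactly when $s^\top X+t^\top Y$ is orthogonal to the rows of $X$, that is, when $XX^*\overline s+XY^*\overline t=0$.
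\end{proof}

\section{Curvature matrices of connection graphs}\label{section:matrix}
In this section, we recall the curvature matrices and prove the eigenvalue formula.

Call a nonsingular $(m+1)d\times(m+1)d$ matrix $B$ over $\KK$ \emph{admissible} if
\begin{equation}\label{eq:B}
B\,(2\Gamma^\sigma(x))\,B^*=\begin{pmatrix}\mathbf 0_d&\mathbf 0\\ \mathbf 0&I_{md}\end{pmatrix}.
\end{equation}
We regard $B$ as a choice of coordinates. The \emph{$B$-coordinates} $(s,t)\in\KK^d\times\KK^{md}$ of a function $f$ are defined by
\[
\vec f^{\,\top}=(s^\top,t^\top)\,B,
\]
so that $M[\vec f\,]=(BMB^*)[s,t]$ for every Hermitian $M$. By \eqref{eq:Gamma}, condition \eqref{eq:B} says that
\begin{equation}\label{eq:norm}
2\Gamma^\sigma(f)(x)=g_x(\nabla f,\nabla f)=|t|^2\qquad\text{for all }f.
\end{equation}
For example, the coordinates
\begin{equation}\label{eq:B0}
s=f(x),\qquad t_i=\sqrt{p_{xy_i}}\,\bigl(f(y_i)-\sigma_{y_ix}f(x)\bigr),\quad i=1,\dots,m,
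\end{equation}
define an admissible matrix $B_0$, the canonical choice of \cite{HL}.

By \eqref{eq:norm}, the gradient vanishes when $t=0$. Being linear in $(s,t)$, it depends on $t$ alone:
\[
\nabla f=J_Bt .
\]
The linear map $J_B:\KK^{md}\to(T_x,g_x)$ is an isometry by \eqref{eq:norm}, and it is bijective because the dimensions agree. Since $\Delta^\sigma f(x)$ is a linear function of the gradient, it also depends on $t$ alone. Hence there is an $md\times d$ matrix $\vo$ with
\begin{equation}\label{eq:v0}
B\Delta^\sigma(x)=\begin{pmatrix}\mathbf 0_d\\ \vo\end{pmatrix},\qquad |\Delta^\sigma f(x)|^2=(\vo\vo^*)[t].
\end{equation}
We write $M_{\hat1}$ for the matrix $M$ without its first $d$ rows and first $d$ columns.

\begin{definition}[Curvature matrices {\cite[Definition 3.1]{HL}}]
Let $B$ be admissible. Put $Q(x):=\Gamma_2^\sigma(x)/\Gamma_2^\sigma(x)_{S_2,S_2}$, which means $\Gamma_2^\sigma(x)$ if $S_2(x)$ is empty, and write
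\[
2BQ(x)B^*=\begin{pmatrix}a&\omega^\top\\ \overline\omega&(2BQ(x)B^*)_{\hat1}\end{pmatrix}.
\]
For $N\in(0,\infty]$, the \emph{curvature matrix} is the Hermitian $md\times md$ matrix
\[
A_N(B)=A_N(G,\sigma,x,B):=(2BQ(x)B^*)_{\hat1}-\overline\omega\,a^\dagger\omega^\top-\frac2N\vo\vo^* .
\]
In particular, $A_\infty(B)=(2BQ(x)B^*)/a$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $x$ be a vertex of a connection graph $(G,\sigma)$, let $B$ be admissible, and let $N\in(0,\infty]$. For every $t\in\KK^{md}$,
\begin{equation}\label{eq:min}
A_N(B)[t]=\min\Bigl\{2\Gamma_2^\sigma(f)(x)-\frac2N|\Delta^\sigma f(x)|^2\ :\ \nabla f=J_Bt\Bigr\}.
\end{equation}
Consequently, the formula of Hu and Liu holds:
\begin{equation}\label{eq:main}
\K_{G,\sigma,x}(N)=\lambda_{\min}\bigl(A_N(G,\sigma,x,B)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
The values of $f$ on $B_2(x)$ are parametrized by $(s,t,f_2)$. Prescribing the gradient fixes $t$ and leaves $f_2$ and $s$ free. We minimize over these two variables in turn.

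In \eqref{eq:Bochner}, the vector $Hf$ is linear in $(\vec f,f_2)$, and $c(\nabla f)$ does not involve $f_2$. So Lemma \ref{lemma:LS} gives a matrix $Z$ with
\[
\min_{f_2}2\Gamma_2^\sigma(f)(x)=2Q(x)[\vec f\,]=|\vec f^{\,\top}Z|^2+c(\nabla f).
\]
(If $S_2(x)$ is empty, this is \eqref{eq:Bochner} itself.) In $B$-coordinates, the second equality reads
\begin{equation}\label{eq:shape}
(2BQ(x)B^*)[s,t]=|(s^\top,t^\top)BZ|^2+c(J_Bt).
\end{equation}
The last term does not involve $s$. So Lemma \ref{lemma:LS} applies again, and the minimum of \eqref{eq:shape} over $s$ is $A_\infty(B)[t]$. Subtracting $\frac2N|\Delta^\sigma f(x)|^2$ and using \eqref{eq:v0}, we obtain \eqref{eq:min}.

By \eqref{eq:norm} and \eqref{eq:min}, inequality \eqref{eq:CD} holds if and only if $A_N(B)[t]\ge K|t|^2$ for all $t$. The largest such $K$ is $\lambda_{\min}(A_N(B))$.
\end{proof}

Next, we compare the curvature matrices of two admissible matrices. This recovers \cite[Proposition 3.5]{HL}.

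\begin{proposition}\label{prop:unitary}
Let $B$ and $B'$ be admissible. Then $U:=(BB'^{-1})_{\hat1}$ is unitary, and
\[
A_N(B)=U\,A_N(B')\,U^*\qquad\text{for all }N\in(0,\infty].
\]
\end{proposition}

\begin{proof}
A function with $B$-coordinates $(0,t)$ has $B'$-coordinates $(s',U^\top t)$ for some $s'$. Its gradient is therefore $J_Bt=J_{B'}U^\top t$. As $J_B$ and $J_{B'}$ are isometries, $U$ is unitary. By \eqref{eq:min},
\[
A_N(B)[t]=A_N(B')[U^\top t]=(UA_N(B')U^*)[t].\qedhere
\]
\end{proof}

\begin{remark}
The conditions of Albert verified in \cite[Proposition A.1]{HL} come out as a by-product. Let $X$ consist of the first $d$ rows of $BZ$, and $Y$ of the remaining rows. Then \eqref{eq:shape} gives $a=XX^*$ and $\omega^\top=XY^*$. Hence $a\succeq0$ and $aa^\dagger\omega^\top=\omega^\top$.

One could also derive these conditions from the necessity part of Albert's theorem and a finite lower bound on the curvature. Such a bound was obtained in \cite[Corollary 3.8]{LMP} by means of covering graphs and switching. The proof above uses neither result.
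\end{remark}

We end this section by using \eqref{eq:min} to recompute \cite[Example 3.12]{HL}.

\begin{example}
Consider the graph with vertices $1,2,3,4$ and edges $12,13,23,24,34$, with unit weights and measure. Let $\sigma_{23}=\sigma_{32}=\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$, and let every other edge carry $I_2$. The problem splits orthogonally along the eigenlines of $\sigma_{23}$ into two scalar problems, with $\sigma_{23}=\varepsilon=\pm1$. Take $x=1$, and write $f(1)=s$, $f(2)=s+v_2$, $f(3)=s+v_3$ and $f(4)=s+r$. By \eqref{eq:Bochner},
\begin{align*}
2\Gamma_2^\sigma(f)(1)={}&\tfrac12|r-2v_2|^2+\tfrac12|r-2v_3|^2\\
&+\tfrac12|(\varepsilon-1)s+\varepsilon v_3-2v_2|^2+\tfrac12|(\varepsilon-1)s+\varepsilon v_2-2v_3|^2\\
&+|v_2+v_3|^2-\tfrac12|v_2|^2-\tfrac12|v_3|^2 .
\end{align*}
The minimum of the first line over $r$ is $|v_2-v_3|^2$. The second line does not depend on $s$ if $\varepsilon=1$, and has minimum $\frac14|v_2-v_3|^2$ if $\varepsilon=-1$. Thus $A_\infty(B)$ is unitarily equivalent to
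\[
\begin{pmatrix}4&-2\\-2&4\end{pmatrix}\oplus\frac14\begin{pmatrix}7&-1\\-1&7\end{pmatrix}.
\]
Its eigenvalues are $\frac32,2,2,6$, in agreement with \cite{HL}, and $\K_{G,\sigma,1}(\infty)=\frac32$.
\end{example}

\section{Curvature tensors of connection graphs}\label{section:tensor}
Hu and Liu, following Siconolfi \cite{Siconolfi}, define their tensor by extending each tangent vector to a function on $B_2(x)$. In this section, we show that these extensions are minimizers in \eqref{eq:min}.

Let $p_0^\top:=(I_d,\overline{\sigma_{xy_1}},\dots,\overline{\sigma_{xy_m}})$. Setting $t=0$ in \eqref{eq:B0} shows that $p_0^\top$ consists of the first $d$ rows of $B_0$. Given a linear map $\phi:T_x\to\KK^d$ and $v\in T_x$, let $f_v$ be the function $f$ on $B_2(x)$ determined by
\begin{equation}\label{eq:extension}
f(x)=\phi(v),\qquad \nabla f=v,\qquad
f_2=-\bigl(\Gamma_2^\sigma(x)_{S_2,S_2}\bigr)^{-1}\,\overline{\Gamma_2^\sigma(x)_{S_2,B_1}}\,\vec f .
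\end{equation}

\begin{definition}[Curvature tensor {\cite[Definition 4.5]{HL}}]
Suppose that $\phi$ satisfies
\begin{equation}\label{eq:phi}
p_0^\top\,2Q(x)\,\overline{\vec f_v}=0\qquad\text{for all }v\in T_x .
\end{equation}
For $N\in(0,\infty]$, the \emph{curvature tensor} is the Hermitian form on $T_x$ given by
\[
\Ric_N^x(v,v'):=2\Gamma_2^\sigma(f_v,f_{v'})(x)-\frac2N\langle\Delta^\sigma f_v(x),\Delta^\sigma f_{v'}(x)\rangle .
\]
\end{definition}

The next theorem contains \cite[Proposition 4.4, Theorem 4.9 and Proposition 4.10]{HL}, and adds the independence of $\phi$ for arbitrary connections.

\begin{theorem}\label{thm:tensor}
There is a linear map $\phi$ satisfying \eqref{eq:phi}. For every such $\phi$, every $N\in(0,\infty]$ and every $v\in T_x$,
\begin{equation}\label{eq:Ric}
\Ric_N^x(v,v)=\min\Bigl\{2\Gamma_2^\sigma(f)(x)-\frac2N|\Delta^\sigma f(x)|^2\ :\ \nabla f=v\Bigr\}.
\end{equation}
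In particular, $\Ric_N^x$ does not depend on $\phi$. For each admissible $B$, its matrix in the $g_x$-orthonormal basis $J_B\epsilon_1,\dots,J_B\epsilon_{md}$ is $A_N(B)$, where $\epsilon_1,\dots,\epsilon_{md}$ is the standard basis of $\KK^{md}$. Moreover,
\[
\K_{G,\sigma,x}(N)=\min_{v\in T_x\setminus\{0\}}\frac{\Ric_N^x(v,v)}{g_x(v,v)} .
\]
\end{theorem}

\begin{proof}
Consider the two minimizations in the proof of Theorem \ref{thm:main}, with $B=B_0$, so that $s=f(x)$. Since $\Gamma_2^\sigma(x)_{S_2,S_2}$ is real, the last equation of \eqref{eq:extension} is equivalent to the normal equation for the minimization over $f_2$. Since $p_0^\top$ consists of the first $d$ rows of $B_0$, we have
\[
p_0^\top\,2Q(x)\,\overline{\vec f}=a\overline s+\omega^\top\overline t .
\]
So \eqref{eq:phi} is the normal equation for the minimization over $s$. By Lemma \ref{lemma:LS}, it has a solution $s$ for every $t$. The solutions $(s,t)$ form a linear subspace, so we obtain $\phi$ by solving on a basis of $T_x$ and extending linearly.

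For any $\phi$ satisfying \eqref{eq:phi}, the function $f_v$ solves both normal equations. It therefore attains the minimum in \eqref{eq:min}, which proves \eqref{eq:Ric}. Comparing \eqref{eq:Ric} with \eqref{eq:min} gives $\Ric_N^x(J_Bt,J_Bt)=A_N(B)[t]$ for every admissible $B$. The remaining statements follow by polarization and from \eqref{eq:main}.
\end{proof}

\begin{remark}
Let $\Pi$ be the orthogonal projection onto the subspace $\{Hh:\nabla h=0\}$. By \eqref{eq:Bochner} and \eqref{eq:Ric}, we have $\Ric_\infty^x(\nabla f,\nabla f)=|(I-\Pi)Hf|^2+c(\nabla f)$. Hence
\[
2\Gamma_2^\sigma(f)(x)=|\Pi Hf|^2+\Ric_\infty^x(\nabla f,\nabla f).
\]
This has the form of the Riemannian Bochner formula, with $\Pi Hf$ in the role of the Hessian. As on a manifold, each tangent vector $v$ is the gradient of a function, namely $f_v$, whose Hessian vanishes at $x$.
\end{remark}

\end{document}
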